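\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$L$-orthogonality and the Hahn--Banach theorem]{$L$-orthogonality, Daugavet property and the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez-P\'erez and Rueda Zoca proved that a Banach space $X$ of density $\omega_1$ has the Daugavet property exactly when its $L$-orthogonal elements are weak-star dense in the bidual ball, and that these elements can be prescribed on countably many functionals. We give a one-page proof from the definition: the element is written down on an isometric copy of $\ell_1(\omega_1)$ in $X^*$ and extended by the Hahn--Banach theorem. Their theorem was also stated for the almost Daugavet property. We show that it is false in that generality. Our proof covers the norming subspaces whose unit ball is weak-star countably compact.
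\end{abstract}

\maketitle

\section{Introduction}

An \emph{$L$-orthogonal element} of a Banach space $X$ is a vector $v\in X^{**}$ with $\|x+v\|=1+\|x\|$ for all $x\in X$. Such vectors come from the isometric study of spaces containing $\ell_1$. By a theorem of G.~Godefroy \cite{god}, these are the spaces that have an $L$-orthogonal element after renorming. G.~Godefroy and N.~Kalton \cite[Lemma 9.1]{gk} showed that a separable space has one precisely when its norm is octahedral. For separable spaces with the Daugavet property, A.~Rueda Zoca \cite{r1} found a weak-star dense set of them in $B_{X^{**}}$. Without separability, their existence can depend on the axioms of set theory \cite{amps,amr}.

Given a subspace $Y$ of $X^*$, the space $X$ has the \emph{Daugavet property with respect to $Y$} if
$$\|\Id+y\otimes x\|=1+\|y\|\,\|x\|\qquad(x\in X,\ y\in Y).$$
The case $Y=X^*$ is the \emph{Daugavet property}. The \emph{almost Daugavet property} \cite{ksw} asks for this equation with some norming $Y$.

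The subject of this note is the theorem of G.~L\'opez-P\'erez and A.~Rueda Zoca \cite[Theorems 3.3, 3.5 and 3.6]{lr} on spaces of density $\omega_1$. Its conclusion is the following.
\begin{quote}
$(\ast)$ For every $u\in B_{X^{**}}$ and every sequence $(g_n)$ in $Y$, some $L$-orthogonal element $v$ of $X$ satisfies $v(g_n)=u(g_n)$ for all $n$.
\end{quote}
For $Y=X^*$ this gives their characterisation of the Daugavet property. The proof in \cite{lr} first treats separable subspaces, by means of Bourgain's lemma on convex combinations of slices, the ball topology and the Godefroy--Kalton lemma. It then builds a transfinite chain of almost isometric ideals, Hahn--Banach extension operators and elements of $X^{**}$, and passes to cluster points. The later version for Daugavet centers \cite{r2} has the same structure. These are the proofs known to us; we have not had access to the text of the monograph \cite{kmrw}.

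Section \ref{sec:prel} recalls the description of the Daugavet property by slices. In Section \ref{sec:main} we prove $(\ast)$ for $Y=X^*$, and the characterisation, with none of the tools just listed (Theorems \ref{thm:main} and \ref{thm:char}). The proof takes place in $X^*$, and the almost isometric ideal of \cite[Theorem 3.3]{lr} may be replaced by any subspace of density at most $\omega_1$. We start from an elementary lemma of V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner \cite[Lemma 2.12]{kssw}, which we prove in full. They iterated it $\omega$ times to embed $\ell_1$ isometrically in $X^*$ \cite[Corollary 2.13]{kssw}. Our observation is that it can be iterated $\omega_1$ times so that the resulting $\ell_1$-basis norms $X$. Any norm-one functional equal to $1$ on that basis is then $L$-orthogonal to $X$.

In \cite{lr}, assertion $(\ast)$ is claimed for every norming $Y$ with respect to which $X$ has the Daugavet property. We prove it only when $B_Y$ is weak-star countably compact, and some restriction is unavoidable: \emph{the general claim is false}. Section \ref{sec:almost} gives a counterexample in ZFC (Theorem \ref{thm:zfc}). Under the continuum hypothesis there is even an almost Daugavet space of density $\omega_1$ with no $L$-orthogonal element (Theorem \ref{thm:none}). Remark \ref{rem:gap} identifies the faulty step in \cite{lr}. Section \ref{sec:main} does not depend on these examples.

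\section{Preliminaries}\label{sec:prel}

All spaces are real. We write $B_X$, $S_X$ and $\dens(X)$ for the closed unit ball, the unit sphere and the density character of $X$, and $\mathfrak c$ for the cardinality of $\mathbb R$. A subspace $Y\subseteq X^*$ is \emph{norming} if $\|x\|=\sup_{y\in B_Y}y(x)$ for all $x\in X$. The operator $y\otimes x$ sends $z$ to $y(z)x$.

We need one standard reformulation of the definition (cf.\ \cite[Lemma 2.2]{kssw}).

\begin{lemma}\label{lem:slice}
Let $Y$ be a nonzero subspace of $X^*$. Then $X$ has the Daugavet property with respect to $Y$ if and only if, for all $x\in X$, $y\in Y$ and $\eps>0$, there is $z\in B_X$ with
\begin{equation}\label{eq:slice}
y(z)>\|y\|-\eps\qquad\text{and}\qquad\|x+z\|>\|x\|+1-\eps.
\end{equation}
\end{lemma}

\begin{proof}
Both conditions reduce to the case $\|y\|=1$, $x\neq0$. The equality $\|\Id+y\otimes x\|=1+\|x\|$ means that $\|z_k+y(z_k)x\|\to1+\|x\|$ for some $z_k\in B_X$ with $y(z_k)\geq0$. By the triangle inequality, this convergence is equivalent to having both $y(z_k)\to1$ and $\|z_k+x\|\to1+\|x\|$.
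\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ have the Daugavet property with respect to a norming subspace $Y\subseteq X^*$. Assume that $Y=X^*$ or, more generally, that every sequence in $B_Y$ has a weak-star cluster point in $B_Y$. Let $Z\subseteq X$ be a subspace with $\dens(Z)\leq\omega_1$, let $u\in B_{X^{**}}$, and let $G\subseteq Y$ be a separable subspace. Then there is $v\in S_{X^{**}}$ such that
\begin{enumerate}
\item $\|x+v\|=1+\|x\|$ for all $x\in Z$;
\item $v(g)=u(g)$ for all $g\in G$.
\end{enumerate}
\end{theorem}

Each step of the construction is an application of the next lemma. For $Y=X^*$ it is \cite[Lemma 2.12]{kssw}.

\begin{lemma}\label{lem:step}
Let $X$ and $Y$ be as in Theorem \ref{thm:main}. Given a separable subspace $G\subseteq Y$, a vector $x\in X$ and $\eps>0$, there is $f\in B_Y$ with $f(x)\geq\|x\|-\eps$ and
$$\|g+tf\|=\|g\|+|t|\qquad(g\in G,\ t\in\mathbb R).$$
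\end{lemma}

\begin{proof}
Put $\eps_n=2^{-n}\eps$, and let $(g_n)_{n\geq1}$ be a sequence in $G$ all of whose tails are dense. Starting from $s_0=x$, use Lemma \ref{lem:slice} to choose $z_n\in B_X$ so that, with $s_n=s_{n-1}+z_n$,
$$g_n(z_n)>\|g_n\|-\eps_n\qquad\text{and}\qquad\|s_n\|>\|s_{n-1}\|+1-\eps_n.$$
Take $y_m\in B_Y$ with $y_m(s_m)>\|s_m\|-\eps_m$. For $m\geq n\geq0$,
$$y_m(s_n)\geq y_m(s_m)-(m-n)>\|s_n\|-\sum_{k=n+1}^m\eps_k-\eps_m=\|s_n\|-\eps_n.$$
Hence a weak-star cluster point $f\in B_Y$ of $(y_m)$ satisfies $f(s_n)\geq\|s_n\|-\eps_n$ for all $n$. For $n=0$ this reads $f(x)\geq\|x\|-\eps$. For $n\geq1$ it gives $f(z_n)\geq\|s_n\|-\eps_n-\|s_{n-1}\|>1-2\eps_n$, and so
$$\|g_n+f\|\geq(g_n+f)(z_n)>\|g_n\|+1-3\eps_n.$$
Thus $\|g+f\|=\|g\|+1$ for every $g\in G$, and the lemma follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be a dense subset of $Z$ with $\card(D)\leq\omega_1$. List $D\times\{1/k:k\in\mathbb N\}$ as $(x_\alpha,\eps_\alpha)_{\alpha<\omega_1}$, allowing repetitions. Define $f_\alpha\in B_Y$ recursively, by applying Lemma \ref{lem:step} to $x_\alpha$, $\eps_\alpha$ and the subspace $\spann(G\cup\{f_\beta:\beta<\alpha\})$, which is separable because $\alpha$ is countable. Splitting off the terms one at a time, largest index first, we get
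$$\Big\|g+\sum_\alpha t_\alpha f_\alpha\Big\|=\|g\|+\sum_\alpha|t_\alpha|$$
for $g\in G$ and every finitely supported family of scalars $(t_\alpha)$. Therefore
$$v\Big(g+\sum_\alpha t_\alpha f_\alpha\Big)=u(g)+\sum_\alpha t_\alpha$$
defines a norm-one functional on a subspace of $X^*$. Extend it to $v\in S_{X^{**}}$ by the Hahn--Banach theorem. Then (2) holds, and
$$\|x_\alpha+v\|\geq f_\alpha(x_\alpha)+v(f_\alpha)\geq\|x_\alpha\|-\eps_\alpha+1.$$
This proves (1) on $D$, hence on $Z$.
\end{proof}

The characterisation \cite[Theorem 3.6]{lr} is now immediate. The equivalence of its first two conditions is due to Shvidkoy \cite{shv}; here it comes out of the proof.

\begin{theorem}\label{thm:char}
For a nonzero Banach space $X$ with $\dens(X)\leq\omega_1$, these conditions are equivalent:
\begin{enumerate}
\item $X$ has the Daugavet property;
\item $\sup_{z\in W}\|x+z\|=2$ whenever $x\in S_X$ and $W\subseteq B_X$ is nonempty and relatively weakly open;
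\item the $L$-orthogonal elements of $X$ are weak-star dense in $B_{X^{**}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). Apply Theorem \ref{thm:main} with $Y=X^*$, $Z=X$ and $G$ finite-dimensional.

(3)$\Rightarrow$(2). Write $W=\widetilde W\cap B_X$ with $\widetilde W$ weak-star open in $B_{X^{**}}$, and take an $L$-orthogonal $v\in\widetilde W$. By Goldstine's theorem, $v$ is the weak-star limit of a net $(z_i)$ in $W$. Then $\liminf_i\|x+z_i\|\geq\|x+v\|=2$.

(2)$\Rightarrow$(1). If $x\in S_X$, $z\in B_X$ and $\|x+z\|>2-\eps$, a functional norming $x+z$ shows that $\|tx+z\|\geq(1-\eps)(t+1)$ for all $t\geq0$. So (2), applied to slices, gives the condition of Lemma \ref{lem:slice}.
\end{proof}

\section{$L$-orthogonality and almost Daugavet property}\label{sec:almost}

We now show that the cluster point hypothesis cannot be dropped from Theorem \ref{thm:main}. Two elementary facts will be used.

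\begin{itemize}
\item[(F1)] Let $k,k_0\in C[0,1]$, $c\geq\|k_0\|$, $\eps>0$, and let $T\subseteq[0,1]$ be finite. There is $k'\in C[0,1]$ with $\|k'\|\leq c$, $k'=k_0$ on $T$ and $\|k+k'\|>\|k\|+c-\eps$. (Give $k'$ the value $\pm c$ at a point outside $T$ where $|k|>\|k\|-\eps$.)
\item[(F2)] Let $Q$ be an operator on a Banach space $E$, and let $v_0\in B_{E^{**}}$ satisfy $Q^{**}v_0=v_0$. Then $\|e_0+v_0\|\leq\sup_{e\in B_E}\|e_0+Qe\|$ for all $e_0\in E$. (Use Goldstine's theorem.)
\end{itemize}

Both examples rest on the following construction. It enlarges a space so that its $L$-orthogonal elements must vanish on given functionals. The use of a norming $\ell_1$-family of functionals to obtain the almost Daugavet property comes from \cite{ksw}.

\begin{lemma}\label{lem:enlarge}
Let $E$ be a Banach space of density $\omega_1$, let $Y_0\subseteq E^*$ be a norming subspace, and let $(p_a)_{a\in A}$ be an uncountable family of seminorms on $E$ with $p_a\leq\frac12\|\cdot\|$. Assume that
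\begin{itemize}
\item[(H)] for all $e\in E$, $y\in Y_0$, $\eps>0$ and finite $A_0\subseteq A$, there is $e'\in B_E$ with $y(e')>\|y\|-\eps$, $\|e+e'\|>\|e\|+1-\eps$ and $p_a(e')=0$ for $a\in A_0$.
\end{itemize}
Then there are a Banach space $X\supseteq E$ of density $\card(A)$, a norm-one projection $P:X\to E$ and a closed norming subspace $Y\supseteq P^*Y_0$ of $X^*$ such that:
\begin{enumerate}
\item $X$ has the Daugavet property with respect to $Y$;
\item if $v$ is an $L$-orthogonal element of $X$, then $P^{**}v$ is an $L$-orthogonal element of $E$, and it vanishes on every $f\in E^*$ such that $|f|\leq p_a$ for some $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=E\times c_0(A)\times c_0(A,C[0,1])$. For $x=(e,r,w)\in X$ put
$$q_a(x)=\max\{p_a(e),|r_a|\},\qquad N(x)=\sup_{a\in A}\big(q_a(x)+\|w_a\|\big),$$
and $\|x\|=\max\{\|e\|,N(x)\}$. This norm is equivalent to the product norm. The map $e\mapsto(e,0,0)$ is an isometry, and $Px=e$ has norm one.

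Each $q_a$ factors through $E\times\mathbb R$, so it is the supremum of a symmetric set $\Phi_a\subseteq X^*$ of cardinality at most $\mathfrak c$. The cosets of $\mathbb Q$ split $[0,1]$ into $\mathfrak c$ dense sets. Hence there is a map $t\mapsto\phi_{a,t}$ from $[0,1]$ onto $\Phi_a$ that takes each value on a dense set. Put
$$y_{a,t}(x)=\phi_{a,t}(x)+w_a(t).$$
Then $\sup_t|y_{a,t}(x)|=q_a(x)+\|w_a\|$. So $\|y_{a,t}\|\leq1$, and the closed span $Y$ of $P^*Y_0$ and all the $y_{a,t}$ is norming.

(1) By density, it suffices to check \eqref{eq:slice} for $x=(e,r,w)$ and
$$y=P^*y_0+\sum_{(a,t)\in\Lambda}c_{a,t}\,y_{a,t},$$
where $y_0\in Y_0$ and $\Lambda$ is finite. Choose $b\in A$ with $q_b(x)+\|w_b\|>N(x)-\eps$. Let $A_0$ consist of $b$ and the indices $a$ occurring in $\Lambda$, and take $e'$ from (H) for $e$, $y_0$, $\eps$ and $A_0$. For $a\in A_0$, (F1) gives $w'_a\in B_{C[0,1]}$ with $\|w_a+w'_a\|>\|w_a\|+1-\eps$ and $w'_a(t)=\sign c_{a,t}$ whenever $(a,t)\in\Lambda$. Put $w'_a=0$ for $a\notin A_0$, and $z=(e',0,w')$. Since $q_a(z)=0$ for $a\in A_0$, we have $z\in B_X$ and
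$$y(z)=y_0(e')+\sum_{\Lambda}|c_{a,t}|>\|y\|-\eps.$$
Moreover $\|e+e'\|>\|e\|+1-\eps$ and
$$N(x+z)\geq q_b(x)+\|w_b+w'_b\|>N(x)+1-2\eps.$$
Thus $\|x+z\|>\|x\|+1-2\eps$.

(2) Let $x^i=(e^i,r^i,w^i)$ be a net in $B_X$ converging weak-star to $v$. Fix $a\in A$ and put $d=(0,\mathbf 1_{\{a\}},0)\in S_X$. One of the numbers $|r^i_a\pm1|$ is at most $1$, so
$$\min_\pm\|x^i\pm d\|\leq1+\|w^i_a\|\leq2-p_a(e^i).$$
The left side tends to $2$ by lower semicontinuity, since $\|v\pm d\|=2$. Hence $p_a(e^i)\to0$, and $(P^{**}v)(f)=\lim_if(e^i)=0$ whenever $|f|\leq p_a$.

By the Hahn--Banach theorem, each element of $B_{X^*}$ is a convex combination of an element of $P^*B_{E^*}$ and a functional dominated by $N$. For $e\in E$ we have $N(e)\leq\frac12\|e\|$, and therefore
$$1+\|e\|=\|e+v\|\leq\max\big\{\|e+P^{**}v\|,\ 1+\tfrac12\|e\|\big\}.$$
So $\|e+P^{**}v\|=1+\|e\|$ for $e\neq0$, and by continuity for $e=0$.
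\end{proof}

The first example contradicts \cite[Theorems 3.3 and 3.5]{lr}, already with one prescribed value.

\begin{theorem}\label{thm:zfc}
There are a Banach space $X$ of density $\omega_1$ with the Daugavet property with respect to a closed norming subspace $Y$, and elements $g\in S_Y$ and $u\in S_X$, such that no $L$-orthogonal element $v$ of $X$ satisfies $v(g)=g(u)$.
\end{theorem}

\begin{proof}
Give $[0,\omega_1]$ the order topology. Then $K=[0,\omega_1]^{\mathbb N}$ is a zero-dimensional compact space of weight $\omega_1$. For $n\geq1$ and $\alpha<\omega_1$ consider the closed sets
$$F_n=\{s\in K:s(n)=\omega_1\},\qquad C_\alpha=[0,\alpha]^{\mathbb N}.$$
The set $\Gamma=\bigcup_{n\geq1}F_n$ is dense and misses every $C_\alpha$. Each compact subset of $K\setminus\Gamma$ lies in some $C_\alpha$, because its coordinate projections are bounded in $[0,\omega_1)$.

For $h\in C(K)$ write $\|h\|_F=\sup_F|h|$ and $\rho(h)=\sum_{n\geq1}3^{-n}\|h\|_{F_n}$. Let $E=C[0,1]\times C(K)$, with
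$$\|(k,h)\|=\max\{\|h\|,\ \|k\|+\rho(h)\},\qquad p_\alpha(k,h)=\tfrac12\|h\|_{C_\alpha}\quad(\alpha<\omega_1).$$
Let $Y_0$ be spanned by the evaluations of $k$ at points of $[0,1]$ and of $h$ at points of $\Gamma$. It is norming, since its ball contains the functionals $\pm h(s)$ for $s\in\Gamma$ and $\pm k(t)+\sum_{n=1}^m\pm3^{-n}h(s_n)$ for $t\in[0,1]$, $s_n\in F_n$.

\emph{Verification of} (H). Fix $e=(k,h)$, $y\in Y_0$ and $\eps>0$. The seminorms $p_\alpha$ increase with $\alpha$, so it is enough to deal with one of them. The functional $y$ involves only the points of two finite sets $T\subseteq[0,1]$ and $S\subseteq\Gamma$. Take $(k_0,h_0)\in B_E$ with $y(k_0,h_0)>\|y\|-\eps$. After multiplying $h_0$ by an Urysohn function equal to $1$ on $S$, we may assume that $h_0=0$ on $C_\alpha$.

Fix $m$ with $3^{-m}(1+\|h\|)<\eps$. Put $F_0=K$, $c_0=1$, and $c_n=\|h_0\|_{F_n}$ for $n\geq1$. For $0\leq n\leq m$ consider the closed set
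$$D_n=S\cup C_\alpha\cup\bigcup\{F_j:1\leq j\leq m,\ j\neq n\}.$$
Then $F_n\setminus D_n$ is dense in $F_n$. Indeed, a small change moves the coordinates $j\leq m$, $j\neq n$, off the limit ordinal $\omega_1$, and a change in one distant coordinate avoids $S\cup C_\alpha$. Choose $s_n\in F_n\setminus D_n$ with $|h(s_n)|>\|h\|_{F_n}-\eps$. These $m+1$ points are distinct, so they have pairwise disjoint clopen neighbourhoods $V_n$ with $V_n\cap D_n=\emptyset$.

Let $h'$ be equal to $\pm c_n$ on $V_n$, with the sign of $h(s_n)$, and to $h_0$ elsewhere. Then $h'=h_0$ on $S\cup C_\alpha$. For $1\leq n\leq m$, the set $F_n$ misses every $V_j$ with $j\neq n$. Consequently
$$\|h'\|_{F_n}=c_n,\qquad\|h+h'\|_{F_n}>\|h\|_{F_n}+c_n-\eps\qquad(0\leq n\leq m).$$
The case $n=0$ says that $\|h'\|=1$ and $\|h+h'\|>\|h\|+1-\eps$. The other cases and the choice of $m$ give
$$\rho(h')<\rho(h_0)+\eps,\qquad\rho(h+h')>\rho(h)+\rho(h_0)-\eps.$$
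Take $k'$ from (F1) with $c=1-\rho(h_0)\geq\|k_0\|$. Then $e'=(k',h')$ satisfies $p_\alpha(e')=0$ and
$$\|e'\|\leq1+\eps,\qquad y(e')>\|y\|-\eps,\qquad\|e+e'\|>\|e\|+1-2\eps.$$
As $\eps$ is arbitrary, dividing $e'$ by $1+\eps$ proves (H).

\emph{The obstruction.} Take $X$, $P$ and $Y$ from Lemma \ref{lem:enlarge}. Put $g_0(k,h)=k(0)$, $g=P^*g_0\in S_Y$ and $u=(\mathbf 1,0)\in S_E$, so that $g(u)=1$. Suppose that $v$ is an $L$-orthogonal element of $X$ with $v(g)=1$. Then $v_0=P^{**}v$ is an $L$-orthogonal element of $E$ with $v_0(g_0)=1$.

Let $\mu\in C(K)^*$ be a Radon measure with $\|\mu\|\leq1$, acting on the second coordinate of $E$. If $\mu$ is carried by some $C_\alpha$, then $v_0(\mu)=0$ by Lemma \ref{lem:enlarge}(2). If $\mu$ is carried by some $F_n$ with $n\geq1$, then $\|g_0\pm3^{-n}\mu\|\leq1$, and $v_0(g_0)=1$ again forces $v_0(\mu)=0$. By regularity, measures of these two kinds span a norm-dense subspace of $C(K)^*$. So $v_0$ vanishes on $C(K)^*$, that is, $Q^{**}v_0=v_0$ for $Q(k,h)=(k,0)$. For $e_0=(0,\mathbf 1)\in S_E$, (F2) now gives $\|e_0+v_0\|\leq3/2$, a contradiction.
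\end{proof}

One might still hope that, in density $\omega_1$, the $L$-orthogonal elements are always $\sigma(X^{**},Y)$-dense in $B_{X^{**}}$, as stated in the introduction of \cite{lr}. The second example shows that not even their existence can be proved in ZFC.

\begin{theorem}\label{thm:none}
There is a Banach space of density $\mathfrak c$ with the almost Daugavet property and with no $L$-orthogonal element. Under the continuum hypothesis its density is $\omega_1$.
\end{theorem}

\begin{proof}
Let $H=\ell_2(\omega_1)$ and $E=C([0,1],H)$. For $\mu\in C[0,1]^*$ and $\xi\in H$ write $(\mu\otimes\xi)(e)=\int\langle e(t),\xi\rangle\,d\mu(t)$. The functionals $\delta_q\otimes\xi$ with $q$ rational span a norming subspace $Y_0$. Let $A$ be the family of nonempty compact subsets of $[0,1]\setminus\mathbb Q$, which has cardinality $\mathfrak c$, and put $p_a(e)=\frac12\max_{t\in a}\|e(t)\|$.

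To check (H), let $y=\sum_{q\in T}\delta_q\otimes\xi_q$ with $T$ a finite set of rationals. Choose a rational $q_0\notin T$ with $\|e(q_0)\|>\|e\|-\eps$, and put $\xi_{q_0}=e(q_0)$. The points of $T\cup\{q_0\}$ have disjoint neighbourhoods missing the compact set $\bigcup A_0$. Take $e'\in B_E$ supported in these neighbourhoods, with $\|e'(q)\|=1$ and $\langle e'(q),\xi_q\rangle=\|\xi_q\|$ for $q\in T\cup\{q_0\}$. This $e'$ is as required.

Let $X$ be given by Lemma \ref{lem:enlarge}, and suppose that it has an $L$-orthogonal element $v$. Then $v_0=P^{**}v$ is an $L$-orthogonal element of $E$. Since $H$ is not separable, the countably many functionals $\xi\mapsto v_0(\delta_q\otimes\xi)$, $q$ rational, vanish at a common $\xi\in S_H$. By Lemma \ref{lem:enlarge}(2), also $v_0(\mu\otimes\xi)=0$ when $\mu$ is carried by a member of $A$. By regularity, $v_0(\mu\otimes\xi)=0$ for all $\mu$. This means that $Q^{**}v_0=v_0$ for $Qe=e-\langle e(\cdot),\xi\rangle\xi$. For the constant function $e_0=\xi$, (F2) gives $\|e_0+v_0\|\leq\sqrt2$, a contradiction.
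\end{proof}

\begin{remark}\label{rem:gap}
The inductive step in the proof of \cite[Theorem 3.3]{lr} selects a countable subset of $S_Y$ that norms $Z_\beta\oplus\mathbb Rv_\beta$, where $v_\beta\in X^{**}$. A subspace that norms $X$ need not norm $X^{**}$, so such a set may not exist. The step is valid for $Y=X^*$, and that is the only case needed for the applications in \cite[Section 4]{lr}.
\end{remark}

\begin{remark}
Almost Daugavet spaces are octahedral (see \cite[Lemma 2.4]{lr}). So Theorem \ref{thm:none} also recovers the fact, first shown in \cite[Theorem 3.2]{lr}, that the Godefroy--Kalton lemma fails for nonseparable spaces. Under the continuum hypothesis it shows that the lemma already fails in density $\omega_1$, a case left open in \cite{r2}.
\end{remark}

\end{document}
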